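\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Two-species sticky dynamics via an unconstrained ODE]{Two-species sticky dynamics with nonlocal interactions: existence and uniqueness via an unconstrained ODE}
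\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the well-posedness theorem of Di Francesco, Fagioli and Iorio for the one-dimensional pressureless Euler system with two species, linear damping and nonlocal forces. We solve an ordinary differential equation in $L^2(0,1)$ and project its solution onto the cone of non-decreasing functions. One elementary inequality shows that the projected curve is a Lagrangian solution: its first order condition gives the Euler system, and its second order condition gives the differential inclusion that governs collisions. No theory of maximal monotone operators, particle approximation or entropy solutions is used. Existence holds for all $C^1$ potentials whose derivatives grow at most linearly. Uniqueness holds, as in the original proof, among Lagrangian solutions and for Lipschitz forces. Two examples show that these conditions, which the original statement omits, cannot be dropped.
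\end{abstract}

\maketitle

\section{Introduction}

Two populations on the real line, subject to inertia, friction and pairwise forces, can be described by the pressureless Euler system
\begin{equation}\label{eq:system}
\begin{dcases}
\partial_t\rho+\partial_x(\rho v)=0,\\
\partial_t\eta+\partial_x(\eta w)=0,\\
\partial_t(\rho v)+\partial_x(\rho v^2)=-\sigma\rho v-\rho\,[K_\rho'\ast\rho+H_\rho'\ast\eta],\\
\partial_t(\eta w)+\partial_x(\eta w^2)=-\sigma\eta w-\eta\,[K_\eta'\ast\eta+H_\eta'\ast\rho].
\end{dcases}
\end{equation}
Here $\rho,\eta$ are probability measures, $v,w$ are their velocities, and $\sigma\ge0$. No relation is assumed among the four potentials. Mass may concentrate in finite time, and a collision rule is then needed to select a solution. The usual rule is that colliding particles of the same species stick together.

For one species, global solutions go back to \cite{ERS,BG}. In the absence of forces, Natile and Savar\'e \cite{NS} showed that the monotone rearrangement of the density is the projection of the free motion onto the cone of non-decreasing functions. Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW} included forces by means of a differential inclusion on that cone, whose solutions they called \emph{Lagrangian}. For sticking forces they deduced from it an implicit projection formula; see \cite{Galtung} for an analogue with alignment forces. Other approaches to interactions use particle approximations \cite{Hynd} or scalar balance laws \cite{CG,LT}. For uniqueness without forces under an Eulerian entropy condition, see the recent \cite{HK} and its references.

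System \eqref{eq:system} was studied by Di Francesco, Fagioli and Iorio, whose main result \cite[Theorem 1]{DFI} is its well-posedness. Their proof follows \cite{BGSW}. It iterates the solution operator of an evolution inclusion, supplied by Brezis' theory \cite{Brezis}. It then identifies the velocity through the regularity and minimal selection results of that theory and the description of the normal cones in \cite{BGSW}.

The work closest to ours in method is that of Cavalletti, Sedjro and Westdickenberg \cite{CSW}. They check directly that the formula of \cite{NS} gives a weak solution, using Haraux's theorem on derivatives of metric projections and an analysis of tangent cones. They treat the force-free and Euler--Poisson systems, in which the curve to be projected is known in advance. For \eqref{eq:system} that curve depends on the solution.

We take the implicit projection formula of \cite{BGSW}, adapted to damping, as the \emph{definition} of the solution. The proof then has three steps.
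\begin{itemize}
\item[(i)] Let $\sP$ be the projection onto the cone and $\bF$ the force. The formula reads $\bX=\sP\bZ$, where
\[
\ddot\bZ+\sigma\dot\bZ=\bF[\sP\bZ].
\]
This is an ODE without constraints. For Lipschitz forces the Cauchy--Lipschitz theorem solves it.
\item[(ii)] Tested against a monotone function, the gap $\sP\bZ-\bZ$ is touched from below at each time by an explicit $C^2$ function. Comparing first derivatives identifies the velocity and gives \eqref{eq:system}.
\item[(iii)] Since the force is constant on each cluster, the same touching function yields a maximum principle. Hence the gap grows in time, which gives the differential inclusion.
\end{itemize}
Steps (ii) and (iii) form Proposition \ref{prop:key}. It replaces all the results of \cite{Brezis,BGSW} used in \cite{DFI}, and step (ii) also replaces Haraux's theorem and the tangent cones in \cite{CSW}. To our knowledge this argument is new, although touching functions are a classical device for maximum principles \cite{Calabi}. Everything else that we use is either proved below or is a textbook theorem.

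Section \ref{sec:prelim} fixes the notation, states the theorem and compares it with the wording in \cite{DFI}. Section \ref{sec:proof} contains the proof. Section \ref{sec:examples}, which the proof does not use, shows that clusters never split when the forces are Lipschitz and gives the two counterexamples.

\section{Preliminaries and main result}\label{sec:prelim}

\subsection{Wasserstein distance and monotone maps}
Let $\Omega=(0,1)$, let $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ be the inner product and norm of $L^2(\Omega)$ or $L^2(\Omega)^2$, and let $\cK\subset L^2(\Omega)$ be the closed convex cone of non-decreasing functions. Denote by $\cP_2(\R)$ the probability measures with finite second moment. Each $\mu\in\cP_2(\R)$ is the image of Lebesgue measure under a unique $X_\mu\in\cK$, and $W_2(\mu,\nu)=\norm{X_\mu-X_\nu}$; see \cite{Villani}.

The normal cone to $\cK$ at $X\in\cK$ is the convex cone
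\begin{equation}\label{eq:normal}
\begin{aligned}
\partial I_\cK(X)&=\{\xi\in L^2(\Omega):\ \ip{\xi}{R-X}\le0\text{ for all }R\in\cK\}\\
&=\{\xi\in L^2(\Omega):\ \ip{\xi}{X}=0,\ \ip{\xi}{R}\le0\text{ for all }R\in\cK\}.
\end{aligned}
\end{equation}
The metric projection $\sP:L^2(\Omega)\to\cK$ is $1$-Lipschitz, and $X=\sP Z$ if and only if $X\in\cK$ and $Z-X\in\partial I_\cK(X)$.

For $X=X_\mu$, let $\Pi_X$ be the orthogonal projection onto the closed subspace
\[
\cH_X=\{u(X):u\in L^2(d\mu)\}.
\]
The level sets of $X$ are intervals. We call \emph{clusters} the at most countably many that have positive length. Outside them $X$ has a monotone inverse, so $\cH_X$ consists of the $L^2$ functions that are constant on each cluster. Thus $\Pi_X$ replaces a function by its mean on each cluster and leaves it unchanged elsewhere.

\subsection{Assumptions}
We always assume that each $K\in\{K_\rho,K_\eta,H_\rho,H_\eta\}$ satisfies
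\begin{equation}\label{SL}
K\in C^1(\R),\qquad |K'(x)|\le C(1+|x|)\quad\text{for all }x\in\R.\tag{\textbf{SL}}
\end{equation}
This follows from hypotheses (A) and (SL) of \cite{DFI}, under which $K$ is even, of class $C^1$, and $K'(x)\le C(1+|x|)$. For uniqueness we also require of each potential that
\begin{equation}\label{Lip}
K'\text{ is Lipschitz continuous on }\R.\tag{\textbf{L}}
\end{equation}

\subsection{Lagrangian description}
The force on the first species is
\[
F[X,Y](m)=-\int_\Omega\Big[K_\rho'\big(X(m)-X(m')\big)+H_\rho'\big(X(m)-Y(m')\big)\Big]\,dm'.
\]
The force $G[X,Y]$ on the second is obtained by exchanging $X$ with $Y$ and $\rho$ with $\eta$ on the right-hand side. We write $\bX=(X,Y)$ and $\bF=(F,G)$. For $\bX\in\cK^2$, the definition and \eqref{SL} give
\begin{equation}\label{eq:force}
F[\bX]\in\cH_X,\qquad G[\bX]\in\cH_Y,\qquad \norm{\bF[\bX]}\le C_0(1+\norm{\bX}).
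\end{equation}
By dominated convergence, composition with a continuous function of linear growth is a continuous map on $L^p(\Omega\times\Omega)$ for $p=1,2$. Hence $\bF$ is continuous from $L^p(\Omega)^2$ to itself for $p=1,2$. Under \eqref{Lip} these compositions are Lipschitz maps, and so is $\bF$.

Given $\overline\rho,\overline\eta\in\cP_2(\R)$, $\overline v\in L^2(d\overline\rho)$ and $\overline w\in L^2(d\overline\eta)$, set
\[
\overline\bX=(\overline X,\overline Y)=(X_{\overline\rho},X_{\overline\eta}),\qquad
\overline\bV=(\overline V,\overline W)=\big(\overline v(\overline X),\overline w(\overline Y)\big).
\]

\begin{definition}\label{def:lagr}
A quadruple $(\rho,\eta,v,w)$ is \emph{Lagrangian} with these data if the curve $\bX(t)=(X_{\rho(t)},X_{\eta(t)})$ belongs to $\mathrm{Lip}([0,T];\cK^2)$, starts at $\overline\bX$, and for a.e.\ $t$ satisfies $\dot X=v(t,X)$, $\dot Y=w(t,Y)$ and
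\begin{equation}\label{eq:incl}
\begin{dcases}
\dot X+\sigma X+\partial I_\cK(X)\ni\overline V+\sigma\overline X+\int_0^tF[\bX(r)]\,dr,\\
\dot Y+\sigma Y+\partial I_\cK(Y)\ni\overline W+\sigma\overline Y+\int_0^tG[\bX(r)]\,dr.
\end{dcases}
\end{equation}
\end{definition}

System \eqref{eq:incl} is the formulation of sticky dynamics used in \cite{DFI}, where it is written in the time variable $t/\sigma$ with $\varepsilon=\sigma^{-2}$.

\subsection{Main result}
For a finite signed measure $\nu$, let $\norm{\nu}_{\rm BL}$ be the supremum of $\int u\,d\nu$ over all $1$-Lipschitz $u$ with $|u|\le1$. Convergence in $\mathcal M(\R)$ means convergence against bounded continuous functions.

\begin{theorem}\label{th:main}
Let $T>0$ and $\sigma\ge0$, and let the four potentials satisfy \eqref{SL}. Let $\overline\rho,\overline\eta\in\cP_2(\R)$, $\overline v\in L^2(d\overline\rho)$ and $\overline w\in L^2(d\overline\eta)$.
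\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a Lagrangian quadruple $(\rho,\eta,v,w)$ that solves \eqref{eq:system} in the sense of distributions. The densities belong to $\mathrm{Lip}([0,T];\cP_2(\R))$. The velocities $v(t)\in L^2(d\rho(t))$ and $w(t)\in L^2(d\eta(t))$ are defined for every $t$ and have bounded norms, and the momenta $\rho v,\eta w$ are Lipschitz in time for $\norm{\cdot}_{\rm BL}$. As $t\downarrow0$,
\[
\rho\to\overline\rho,\quad\eta\to\overline\eta\quad\text{in }\cP_2(\R),\qquad
\rho v\to\overline\rho\,\overline v,\quad\eta w\to\overline\eta\,\overline w\quad\text{in }\mathcal M(\R).
\]
\item If \eqref{Lip} holds, this is the only Lagrangian quadruple with the given data.
\end{enumerate}
\end{theorem}

In (b) the densities agree for every $t$. The velocities agree for a.e.\ $t$, and hence for every $t$ when the momenta are continuous in time.

\begin{remark}[Comparison with the statement in \cite{DFI}]\label{rem:compare}
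Read literally, \cite[Theorem 1]{DFI} asserts uniqueness among distributional solutions and without \eqref{Lip}. That assertion is false. The proof in \cite{DFI} uses the Lipschitz constants of $K_\rho',K_\eta',H_\rho',H_\eta'$ from its Lemma 2 onwards, and establishes uniqueness for \eqref{eq:incl}. This is part (b). Examples \ref{ex:cross} and \ref{ex:peano} show that neither condition can be dropped. Part (a) holds under the hypotheses as printed, so it includes potentials that the original proof does not cover.

The statement in \cite{DFI} also calls the whole quadruple Lipschitz in time, without giving a distance between the varying spaces $L^2(d\rho(t))$. The proof there yields Lipschitz continuity of the densities. For the velocities we express it through the momenta, because even $\norm{v(t)}_{L^2(d\rho(t))}$ can jump at a collision (Example \ref{ex:cross}).
\end{remark}

\section{Existence and uniqueness}\label{sec:proof}

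We begin with three known facts about $\cK$. The argument for (i) is from \cite{CSW}. Part (ii) is Chebyshev's integral inequality, which is used in this form in \cite{HK}. Part (iii) can be found in \cite{NS} and is needed only when \eqref{Lip} fails.

\begin{lemma}\label{lem:cone}
Let $X,R,S\in\cK$ and $Z_1,Z_2\in L^2(\Omega)$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\partial I_\cK(X)$ is orthogonal to $\cH_X$;
\item $\Pi_XR\in\cK$ and $\ip{S}{R-\Pi_XR}\ge0$;
\item $\norm{\sP Z_1-\sP Z_2}_{L^1}\le\norm{Z_1-Z_2}_{L^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u$ is $1$-Lipschitz, then $X\pm u(X)\in\cK$, so $u(X)$ is orthogonal to $\partial I_\cK(X)$ by \eqref{eq:normal}. Multiples of such functions $u(X)$ are dense in $\cH_X$.

(ii) Averaging over disjoint intervals preserves monotonicity. The inner product is the sum, over the clusters $J$ of $X$, of
\[
\frac1{2|J|}\int_J\int_J\big(S(m)-S(m')\big)\big(R(m)-R(m')\big)\,dm\,dm'\ge0.
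\]

(iii) Let $X_i=\sP Z_i$, $D=X_1-X_2$ and $\psi(r)=\max\{-\delta,\min\{r,\delta\}\}$ with $\delta>0$. Both $x_1-\psi(x_1-x_2)$ and $x_2+\psi(x_1-x_2)$ are non-decreasing in each variable. Hence $R_1=X_1-\psi(D)$ and $R_2=X_2+\psi(D)$ lie in $\cK$. Adding the inequalities $\ip{Z_i-X_i}{R_i-X_i}\le0$ gives
\[
\ip{D}{\psi(D)}\le\ip{Z_1-Z_2}{\psi(D)}\le\delta\norm{Z_1-Z_2}_{L^1}.
\]
Divide by $\delta$ and let $\delta\downarrow0$.
\end{proof}

The next proposition is the core of the proof. Recall that a Lipschitz curve in a Hilbert space is differentiable almost everywhere.

\begin{proposition}\label{prop:key}
Let $Z\in C^2([0,T];L^2(\Omega))$ and $X=\sP Z$. Suppose that $Z(0)\in\cK$ and
\begin{equation}\label{eq:acc}
\ddot Z(t)+\sigma\dot Z(t)\in\cH_{X(t)}\qquad\text{for all }t\in[0,T].
\end{equation}
Then, at every time in $(0,T)$ at which the Lipschitz curve $X$ is differentiable,
\[
\dot X=\Pi_X\dot Z\qquad\text{and}\qquad\dot Z-\dot X\in\partial I_\cK(X).
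\]
\end{proposition}

\begin{proof}
Write $\Pi_s=\Pi_{X(s)}$. Fix $R\in\cK$ and set
\begin{equation}\label{eq:hg}
h(t)=\ip{X(t)-Z(t)}{R},\qquad g_s(t)=\ip{Z(t)}{\Pi_sR-R}.
\end{equation}
Then $h(0)=0$, and $h\ge0$ by \eqref{eq:normal}. Moreover $g_s$ touches $h$ from below at $s$:
\begin{equation}\label{eq:touch}
h(t)-g_s(t)=\ip{X(t)}{R-\Pi_sR}+\ip{X(t)-Z(t)}{\Pi_sR}\ge0,\quad\text{with equality at }t=s.
\end{equation}
Indeed, both terms are non-negative by Lemma \ref{lem:cone}(ii) and \eqref{eq:normal}. At $t=s$ the first vanishes because $X(s)\in\cH_{X(s)}$, and the second by Lemma \ref{lem:cone}(i).

\emph{First order condition.} If $X$ is differentiable at $s\in(0,T)$, then \eqref{eq:touch} gives $\dot h(s)=\dot g_s(s)$, that is, $\ip{\dot X(s)-\Pi_s\dot Z(s)}{R}=0$. The span of $\cK$ contains all step functions, so $\dot X(s)=\Pi_s\dot Z(s)$.

\emph{Second order condition.} Let $\delta>0$. If $h(t)+\delta t^2$ had a local maximum at some $s\in(0,T)$, then by \eqref{eq:touch} so would $g_s(t)+\delta t^2$. This would force $\dot g_s(s)<0$ and $\ddot g_s(s)<0$, whereas \eqref{eq:acc} gives
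\[
\ddot g_s(s)+\sigma\dot g_s(s)=\ip{\ddot Z(s)+\sigma\dot Z(s)}{\Pi_sR-R}=0.
\]
Since $h(0)=0\le h$, the maximum of $h(t)+\delta t^2$ on any interval $[0,\tau]$ is therefore attained at $\tau$. Letting $\delta\downarrow0$ shows that $h$ is non-decreasing.

At a time of differentiability we thus have $\ip{\dot Z-\dot X}{R}=-\dot h\le0$ for every $R\in\cK$. Also $\ip{\dot Z-\dot X}{X}=0$, because $\dot X=\Pi_X\dot Z$. By \eqref{eq:normal}, $\dot Z-\dot X\in\partial I_\cK(X)$.
\end{proof}

We now solve the ODE. On pairs, $\sP$ acts componentwise. Put $\theta(t)=\int_0^te^{-\sigma r}\,dr$.

\begin{proposition}\label{prop:ode}
Under \eqref{SL} there is $\bZ\in C^2([0,T];L^2(\Omega)^2)$ such that
\begin{equation}\label{eq:ode}
\ddot\bZ+\sigma\dot\bZ=\bF[\sP\bZ],\qquad\bZ(0)=\overline\bX,\qquad\dot\bZ(0)=\overline\bV.
\end{equation}
\end{proposition}

\begin{proof}
Under \eqref{Lip} the map $\bF\circ\sP$ is globally Lipschitz, and this is the Cauchy--Lipschitz theorem.

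In general we argue as for Peano's theorem. Let $\lambda=1+\norm{\overline\bV}+C_0(1+\norm{\overline\bX})$, and let $\mathcal C$ be the non-empty convex set of curves $\bX:[0,T]\to\cK^2$ with
\[
\bX(0)=\overline\bX,\qquad\norm{\bX(t)-\bX(s)}\le e^{\lambda t}-e^{\lambda s}\quad\text{for }s\le t.
\]
The sets $\{X\in\cK:\norm X\le c\}$ are compact in $L^1(\Omega)$, by Helly's selection theorem and uniform integrability. By the Arzel\`a--Ascoli theorem and Fatou's lemma, $\mathcal C$ is compact in $C([0,T];L^1(\Omega)^2)$. For $\bX\in\mathcal C$, the $C^2$ curve
\[
\bZ_\bX(t)=\overline\bX+\theta(t)\overline\bV+\int_0^t\theta(t-r)\,\bF[\bX(r)]\,dr
\]
solves \eqref{eq:ode} with right-hand side $\bF[\bX]$. By \eqref{eq:force},
\[
\norm{\dot\bZ_\bX(t)}\le\norm{\overline\bV}+C_0(1+\norm{\overline\bX})\int_0^te^{\lambda r}\,dr\le\lambda e^{\lambda t}.
\]
Hence $\bX\mapsto\sP\bZ_\bX$ maps $\mathcal C$ into itself. It is continuous by the $L^1$ continuity of $\bF$, dominated convergence and Lemma \ref{lem:cone}(iii). Schauder's theorem gives a fixed point $\bX$, and $\bZ_\bX$ solves \eqref{eq:ode}.
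\end{proof}

It remains to return to Eulerian variables. The derivation of the weak equations from $\dot X=\Pi_X\dot Z$ is the usual one; compare \cite{Dermoune,BGSW,CSW,DFI}.

\begin{proof}[Proof of Theorem \ref{th:main}]
(a) Let $\bZ$ solve \eqref{eq:ode} and put $(X,Y)=\sP\bZ$. Let $\rho(t),\eta(t)$ be the images of Lebesgue measure under $X(t),Y(t)$. The two species are treated in the same way, so we consider the first and call $Z$ the first component of $\bZ$. For every $t$, define $v(t)\in L^2(d\rho(t))$ by $v(t,X(t))=\Pi_{X(t)}\dot Z(t)$. Its norm is at most $\norm{\dot Z(t)}$, and
\begin{equation}\label{eq:momentum}
\int_\R u\,v(t)\,d\rho(t)=\ip{u(X(t))}{\dot Z(t)}\qquad\text{for all }u\in L^2(d\rho(t)).
\end{equation}
The curves $X$ and $\dot Z$ are Lipschitz in $L^2(\Omega)$ and start at $\overline X$ and $\overline v(\overline X)$. So $\rho$ is Lipschitz for $W_2$ and starts at $\overline\rho$. By \eqref{eq:momentum}, $\rho v$ is Lipschitz for $\norm\cdot_{\rm BL}$, is continuous in $\mathcal M(\R)$, and starts at $\overline\rho\,\overline v$. The density of $\rho v\,dt$ with respect to $\rho\,dt$ is a jointly Borel version of $v$.

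By \eqref{eq:force}, Proposition \ref{prop:key} applies to $Z$. Thus $\dot X=v(t,X)$ for a.e.\ $t$. Integrating \eqref{eq:ode} gives
\[
\overline V+\sigma\overline X+\int_0^tF[\bX(r)]\,dr=\dot X+\sigma X+\big[(\dot Z-\dot X)+\sigma(Z-X)\big].
\]
Both terms in the bracket lie in the convex cone $\partial I_\cK(X)$, which proves \eqref{eq:incl}.

Let $\varphi\in C_c^\infty((0,T)\times\R)$. The curve $\Phi(t)=\varphi(t,X(t))$ is Lipschitz in $L^2(\Omega)$, and its derivative is $(\partial_t\varphi+v\,\partial_x\varphi)(t,X(t))$ for a.e.\ $t$. By \eqref{eq:ode} and \eqref{eq:momentum},
\begin{align*}
\frac d{dt}\ip{\Phi}{1}&=\int_\R(\partial_t\varphi+v\,\partial_x\varphi)\,d\rho,\\
\frac d{dt}\ip{\Phi}{\dot Z}&=\ip{\dot\Phi}{\dot Z}+\ip{\Phi}{F[\bX]-\sigma\dot Z}\\
&=\int_\R\Big[(\partial_t\varphi+v\,\partial_x\varphi)\,v-\varphi\,\big(\sigma v+K_\rho'\ast\rho+H_\rho'\ast\eta\big)\Big]\,d\rho.
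\end{align*}
The left-hand sides integrate to zero over $(0,T)$. This is the distributional form of the first and third equations of \eqref{eq:system}.

(b) Let $\bX_1,\bX_2$ solve \eqref{eq:incl} with the same data. Set $D=\norm{\bX_1-\bX_2}$ and $A(t)=\int_0^tD(r)\,dr$, and let $L$ be the Lipschitz constant of $\bF$. By \eqref{eq:normal}, $\ip{\xi_1-\xi_2}{X_1-X_2}\ge0$ whenever $\xi_i\in\partial I_\cK(X_i)$. Subtracting the inclusions and testing with $\bX_1-\bX_2$ therefore gives $\frac d{dt}D^2\le2LAD$. Hence
\[
\frac d{dt}(D^2+A^2)\le(L+1)(D^2+A^2)\qquad\text{for a.e.\ }t,
\]
and $D\equiv0$ by Gronwall's lemma. Finally, $\bX$ determines the densities and $\dot\bX$ the velocities.
\end{proof}

\section{Stickiness and counterexamples}\label{sec:examples}

The proof above did not need to know that clusters persist. For Lipschitz forces this property, proved for one species in \cite{BGSW}, also follows from \eqref{eq:touch}.

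\begin{proposition}\label{prop:sticky}
Under \eqref{Lip}, the solution of Theorem \ref{th:main} satisfies $X(t)\in\cH_{X(s)}$ and $Y(t)\in\cH_{Y(s)}$ for $0\le s<t\le T$.
\end{proposition}

\begin{proof}
Fix $s$ and put $E(r)=X(r)-\Pi_sX(r)$. Given $t>s$, take $R=X(t)$ in \eqref{eq:hg}. Then $h(t)=0$, so \eqref{eq:touch} gives $\norm{E(t)}^2\le-g_s(t)$.

We have $g_s(s)=h(s)\ge0$, and also $\dot g_s(s)\ge0$. For $s>0$ the latter holds because $g_s(r)\le h(r)\le h(s)=g_s(s)$ when $r<s$. For $s=0$ it holds because $\overline V\in\cH_{\overline X}$. The function $f_r=-K_\rho'\ast\rho(r)-H_\rho'\ast\eta(r)$ is Lipschitz, with a constant $\ell$ independent of $r$, and $f_r(\Pi_sX(r))\in\cH_{X(s)}$ is orthogonal to $E(t)$. Duhamel's formula on $[s,t]$ now yields
\[
\norm{E(t)}^2\le\int_s^t\theta(t-r)\,\ip{f_r(X(r))-f_r(\Pi_sX(r))}{E(t)}\,dr
\le\ell\,T\,\norm{E(t)}\int_s^t\norm{E(r)}\,dr.
\]
By Gronwall's lemma $E=0$ on $[s,T]$. The same argument applies to $Y$.
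\end{proof}

We end with the examples announced in Remark \ref{rem:compare}. Both satisfy all the hypotheses of \cite[Theorem 1]{DFI}.

\begin{example}[Distributional solutions are not unique]\label{ex:cross}
Let all potentials vanish, and let $\eta=\delta_0$ and $w=0$. Fix $t_0\in(0,T)$ and put $x(t)=\theta(t_0)-\theta(t)$, so that $\ddot x+\sigma\dot x=0$. Two particles of mass $1/2$ at $\pm x(t)$, which cross at time $t_0$, give a distributional solution. So do two particles at $\pm\max\{x(t),0\}$: this is the solution of Theorem \ref{th:main}, with $Z(t,m)=x(t)\operatorname{sign}(m-\frac12)$. The two solutions have the same data, and both have the regularity stated in part (a). For the second, $\norm{v(t)}_{L^2(d\rho(t))}$ jumps from $e^{-\sigma t_0}$ to $0$ at $t_0$.
\end{example}

\begin{example}[Assumption \eqref{SL} does not give uniqueness]\label{ex:peano}
Let $K_\rho=K_\eta=H_\eta=0$ and
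\[
H_\rho(x)=-\tfrac92|x|^{4/3}-\tfrac{9\sigma}5|x|^{5/3}.
\]
Take $\eta=\delta_0$, $w=0$, $\rho=\delta_{x(t)}$ and $v=\dot x(t)$, with $x\ge0$. Then \eqref{eq:system} and \eqref{eq:incl} hold as soon as
\[
\ddot x+\sigma\dot x=6x^{1/3}+3\sigma x^{2/3}.
\]
Both $x(t)=0$ and $x(t)=t^3$ solve this equation with $x(0)=\dot x(0)=0$. Each species is a single particle moving smoothly, so no collision rule can distinguish between the two solutions.
\end{example}

\end{document}
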